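\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Ru}{R_{\mathrm{u}}}
\newcommand{\Rua}{R_{\mathrm{u,ave}}}
\newcommand{\Rd}{R_{\mathrm{dec}}}
\newcommand{\RM}{R_{\mathrm{MAN}}}
\newcommand{\Ra}{R^*_{\mathrm{ave}}}
\newcommand{\RT}{R^*_{\mathcal D}}
\newcommand{\dd}{\boldsymbol d}
\allowdisplaybreaks

\begin{document}
\title{Breaking the Factor of 2 for the Rate-Memory Tradeoff in Cache Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A server holding $N$ files broadcasts to $K$ users, each of which has filled a cache of size $M$ before the requests are known. Yu, Maddah-Ali and Avestimehr showed that uncoded prefetching comes within a factor of $2.00884$ of the optimal rate, and within a factor of $2$ when $N\ge K(K+1)/2$. We lower the factor to $1.84$ for the \emph{peak rate} and to $1.96$ for the \emph{average rate}, for all parameters and arbitrary codes, and to $1.6$ for the peak rate whenever $N\ge K$. We also show that if at least one of the placement and the delivery is linear, then no scheme does better with memory $M$ than uncoded prefetching does with memory $M+1$. For such schemes this gives the exact tradeoff as $N\to\infty$, for every number of users. Whether it extends to schemes that are nonlinear in both phases remains open.
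\end{abstract}

\section{Introduction}

Caches let a network move part of its traffic to hours when capacity is idle. Maddah-Ali and Niesen \cite{MAN} showed that when many caches share one broadcast link, coding makes the saving grow with their total size. Their model raises a basic question: what is the smallest rate $R$ that can be achieved with a given memory $M$?

The answer is known when the caches store plain bits of the files \cite{WTP,YMAexact}. Caches that store coded content can do better \cite{CFL,TC,GV}, and for them only approximations are available in general. The best one is due to Yu, Maddah-Ali and Avestimehr \cite{YMA}, who proved that uncoded prefetching loses at most a factor of $2.00884$. They also proved that it loses nothing as $N\to\infty$ if there are at most five users.

In this paper, we bring the factor below $2$. It becomes $1.84$ for the peak rate and $1.96$ for the average rate under uniform popularity, with no restriction on the parameters or on the code. When there are at least as many files as users, the factor for the peak rate becomes $1.6$.

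We then consider \emph{semi-linear} schemes, in which one of the two phases is linear and the other is arbitrary. All schemes known to us belong to this class. We prove that within it, coded prefetching is worth at most one file of memory per user. In particular, uncoded prefetching is exactly optimal in this class as $N\to\infty$, for every $K$.

Each result rests on a new converse. The first reveals the caches one at a time and plays two inequalities against each other. One of them is strong when the revealed caches mix different files, and the other is strong when they do not. The second converse measures how much of the library the first $k$ caches cover $i$ times, and telescopes over $i$ and $k$.

Section \ref{sec:model} sets up the problem and Section \ref{sec:main} states the results. Section \ref{sec:peak} derives the factors for the peak rate from the first converse, which is proved in Section \ref{sec:conv}. The remaining proofs are in the appendices.

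\section{System Model and Problem Formulation}\label{sec:model}

We write $[n]=\{1,\dots,n\}$ and $(x)_+=\max\{x,0\}$. A set used as a subscript denotes the corresponding tuple of variables.

\subsection{System Model}

The library consists of $N$ independent, uniformly distributed files $W_1,\dots,W_N$ of $F$ bits each. In the placement phase, user $k\in[K]$ stores a function $Z_k$ of the library, of at most $MF$ bits. In the delivery phase, the users announce a demand $\dd=(d_1,\dots,d_K)\in[N]^K$. The server then broadcasts a function $X_{\dd}$ of the library, of at most $R(\dd)F$ bits. User $k$ must recover $W_{d_k}$ from $X_{\dd}$ and $Z_k$ with error probability at most $\epsilon$. We put
\[
\mu=M/N,\qquad r=KM/N.
\]

\subsection{Problem Definition}

The optimal peak rate $R^*$ is the smallest value of $\max_{\dd}R(\dd)$ that can be approached as $F\to\infty$ and $\epsilon\to0$. The optimal average rate $\Ra$ is defined in the same way from $\mathbb E[R(\dd)]$, with $\dd$ uniform on $[N]^K$.

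A \emph{type} is an orbit of demands under relabeling of users and files. All demands of a type $\mathcal D$ request the same number $J$ of distinct files. Let $\RT$ be the optimal rate for $\dd$ uniform on $\mathcal D$. Then
\begin{equation}\label{eq:types}
R^*\ge\max_{\mathcal D}\RT,\qquad \Ra\ge\sum_{\mathcal D}\Pr[\dd\in\mathcal D]\,\RT .
\end{equation}

A scheme is \emph{semi-linear} if the files are uniform vectors over a finite field, and either every $Z_k$ or every $X_{\dd}$ is a linear function of the library. The optimal rates within this class are denoted by $R^*_{\mathrm{sl}}$ and $R^*_{\mathrm{sl,ave}}$.

\subsection{Related Works}

The first approximation of $R^*$ had a factor of $12$ \cite{MAN}. It was reduced to $4.7$ in \cite{WLG}, to $4$ in \cite{GR}, to $2.315$ in \cite{WSW}, and to $2.00884$ in \cite{YMA}. The last value also holds for $\Ra$, and it is the one still used in recent work such as \cite{Tun}. Other converses are tight for small systems \cite{Tian} or for very small caches \cite{KRJ}. For restricted classes of codes, Cao and Xu \cite{CX} found the linear tradeoff for $N=K=3$. Tuninetti \cite{Tun} gave converses for placements in which each user encodes a private row of every file.

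As in \cite{YMA}, our benchmark is the scheme of \cite{YMAexact}. It is linear in both phases, and it is optimal among schemes with uncoded prefetching.

\begin{definition}
For integer $r$, the scheme of \cite{YMAexact} serves a demand with $J$ distinct requests at rate
\[
\frac{\binom K{r+1}-\binom{K-J}{r+1}}{\binom Kr},
\]
and for other $r$ the rate is interpolated linearly. Its peak and average rates are denoted by $\Ru$ and $\Rua$. We also put
\[
L_n(r)=\frac{(K+1)(2n-r)}{n(n+1)}-1,\qquad \RM=\max_{n\in[K]}\,(L_n(r))_+ .
\]
\end{definition}

The line $L_n$ interpolates $(K-r)/(r+1)$ between $r=n-1$ and $r=n$. Hence $\Ru\le\RM$, with equality if $N\ge K$. We use the following published facts.

\begin{lemma}[{\cite[Theorems 2 and 4, Section IV, Appendix G]{YMA}}]\label{lem:known}
Let $\mathcal D$ be a type with $J$ distinct requests.
\begin{enumerate}
\item[(i)] The scheme of \cite{YMAexact} serves each demand in $\mathcal D$ at rate at most
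\[
\Rd(J)=\frac{N-M}{M}\big(1-(1-\mu)^J\big).
\]
\item[(ii)] $\RT\ge1-\mu$. Moreover, $\RT$ is at least any affine function of $M$ that lies on or below the point $(0,J)$ and all the points
\[
\Big(\frac{N-\ell+1}{s},\ \frac{s-1}2+\frac{\ell(\ell-1)}{2s}\Big),\qquad 1\le\ell\le s\le J .
\]
\item[(iii)] If $K\ge3$ and $N\ge2$, then $R^*\ge\frac53-2\mu$.
\end{enumerate}
\end{lemma}

Part (iii) is \cite[Theorem 4]{YMA} applied to three of the users, with $n=2$.

\section{Main Results}\label{sec:main}

\begin{theorem}\label{th:main}
For all $K$, $N$ and $M\in[0,N]$,
\begin{align}
\Ru/1.84&\le R^*\le\Ru,\label{eq:peak}\\
\Rua/1.96&\le\Ra\le\Rua.\label{eq:ave}
\end{align}
If $N\ge K$, then in addition
\begin{align}
R^*&\ge\Ru/1.6,\label{eq:peakN}\\
\Ra&\ge\Big(1-\frac{K(K-1)}{2N}\Big)\Rua/1.6.\label{eq:aveN}
\end{align}
\end{theorem}

\begin{remark}
In \cite[Theorem 1]{YMA} the factor is $2.00884$ for both rates, and it is $2$ when $N\ge K(K+1)/2$. Theorem \ref{th:main} improves all four of these statements in the same model. We do not claim that the new constants are the best possible.
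\end{remark}

The new ingredient in Theorem \ref{th:main} is the following converse, which holds for arbitrary codes.

\begin{theorem}\label{th:conv}
Let $\mathcal D$ be a type with $J$ distinct requests. Put $\kappa=\frac12$ if $J=N$, and $\kappa=\frac{3N}{4(J+1)}$ if $J<N$. If $M\ge\frac83\kappa$, then
\begin{equation}\label{eq:conv}
\RT\ge\frac58\cdot\frac{N-M}{M+\kappa}.
\end{equation}
\end{theorem}

\begin{remark}
When $JM/N$ is large and $\mu$ is small, uncoded prefetching has rate close to $N/M$. The converses of \cite{YMA} give about half of this value, which is the origin of the factor $2$. Theorem \ref{th:conv} gives five eighths of it.
\end{remark}

For semi-linear schemes the remaining gap can be closed, up to one file of memory. Here we show the dependence on $M$ explicitly, and set $\Ru(M)=0$ for $M>N$.

\begin{theorem}\label{th:lin}
For all $K$, $N$ and $M\in[0,N]$,
\begin{equation}\label{eq:lin}
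\Ru(M+1)\le\RM(M+1)\le R^*_{\mathrm{sl,ave}}(M)\le R^*_{\mathrm{sl}}(M)\le\Ru(M).
\end{equation}
Consequently, $R^*_{\mathrm{sl}}$ and $R^*_{\mathrm{sl,ave}}$ are both within $K(K+1)/(2N)$ of $\Ru$. For every fixed $K$, this gap tends to $0$ uniformly in $M$ as $N\to\infty$.
\end{theorem}

\begin{remark}
The extra memory in \eqref{eq:lin} cannot be removed altogether. For $N=K=2$ and $M=\frac12$, a linear scheme achieves rate $1$ \cite{MAN}, while $\Ru=\frac54$.
\end{remark}

\begin{remark}\label{rem:open}
For arbitrary codes, optimality of $\Ru$ as $N\to\infty$ is known if $r\le1$ or $r\ge\lceil(K-3)/2\rceil$, and hence for $K\le5$ \cite{YMA}. One would like to have it for all $K$ and $r$. Theorem \ref{th:lin} shows that a counterexample must be nonlinear in both phases. We have not been able to exclude such schemes, and for them our best bound is Theorem \ref{th:main}.
\end{remark}

Sections \ref{sec:peak} and \ref{sec:conv} prove Theorem \ref{th:main} for the peak rate and Theorem \ref{th:conv}. Appendix \ref{app:lin} proves Theorem \ref{th:lin}, and Appendix \ref{app:ave} proves Theorem \ref{th:main} for the average rate. The decimal values that appear in the proofs are evaluations of explicit functions at single points.

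\section{Proof of Theorem \ref{th:main} for Peak Rate}\label{sec:peak}

In this section we take Theorem \ref{th:conv} for granted. The upper bounds are achieved in \cite{YMAexact}. The cases $M=0$ and $M=N$ follow from Lemma \ref{lem:known}(ii), so let $0<M<N$. For a type $\mathcal D$ with $J$ distinct requests, put
\[
t=J\mu,\qquad q=(1-\mu)^J,\qquad \Gamma=\frac{\Rd(J)}{\RT},\qquad G(x)=1+\sqrt{1+x^{-2}} .
\]
For small caches we use closed forms of Lemma \ref{lem:known}(ii), which are derived in Appendix \ref{app:closed}.

\begin{lemma}\label{lem:closed}
\begin{enumerate}
\item[(a)] $\RT\ge\dfrac{N-M}{M\,G(t)}$.
\item[(b)] If $t\ge1$, then $\RT\ge\dfrac{N-M}{M\,G(M)}=(N-M)\big(\sqrt{1+M^2}-M\big)$.
\item[(c)] $\Gamma\le1.82$ if $t\le1$, and $\Gamma\le1.94$ if $t\le1.2$.
\end{enumerate}
\end{lemma}

\subsection{Proof of inequality \eqref{eq:peak}}

The case $N\ge K$ is covered by \eqref{eq:peakN}, and for $N=1$ we have $\Ru=1-\mu\le R^*$. So let $K>N\ge2$. Take a type with $J=N$, so that $t=M$ and $\Ru\le\Rd(N)\le(1-\mu)/\mu$.

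If $\mu\ge0.55$, the bound $R^*\ge1-\mu$ gives $\Ru/R^*\le1/0.55<1.84$.

If $0.37\le\mu\le0.55$, we use Lemma \ref{lem:known}(iii) and the inequality $(1-\mu)/\mu\le1.84(\frac53-2\mu)$. By convexity it suffices to check this inequality at the two endpoints, where it reads $1.703\le1.705$ and $0.82\le1.04$.

If $\mu\le0.37$, then $-\ln(1-\mu)\le a\mu$ with $a=1.25$, and so $q\ge\exp(-aM)$. We show that $\Gamma\le1.84$ in each of three ranges of $M$.

\emph{(1) $M\le1$.} This is Lemma \ref{lem:closed}(c).

\emph{(2) $1\le M\le\frac43$.} The tangent at $M=\frac43$ gives $\sqrt{1+M^2}-M\ge(3-M)/5$. By Lemma \ref{lem:closed}(b),
\begin{equation}\label{eq:mid}
\Gamma\le\frac{1-\exp(-aM)}{M}\cdot\frac5{3-M}.
\end{equation}
The first factor is convex and $3-M$ is affine, so the right side is largest at an endpoint. Its values there are below $1.79$ and $1.83$.

\emph{(3) $M\ge\frac43$.} Theorem \ref{th:conv} gives
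\begin{equation}\label{eq:large}
\Gamma\le1.6\Big(1+\frac1{2M}\Big)\big(1-\exp(-aM)\big).
\end{equation}
This is at most $1.84$ if $M\ge\frac{10}3$. For smaller $M$, it is at most $1.84$ exactly when
\[
\psi(M)=\ln\frac{M+0.5}{0.5-0.15M}-1.25M\ge0 .
\]
The derivative $\psi'$ has the sign of $M^2-\frac{17}6M+\frac75$. So on $[\frac43,\frac{10}3)$ the minimum of $\psi$ is at the larger root $M=2.1957\ldots$, where $\psi>0.015$. This proves \eqref{eq:peak}.

\subsection{Proof of inequality \eqref{eq:peakN}}

Let $N\ge K$, and take the type with $J=K$, so that $t=r$. We prove that
\begin{equation}\label{eq:distinct}
\RT\ge\tfrac58\Ru .
\end{equation}
Choose $n\in[K]$ with $n-1<r\le n$, so that $\Ru=L_n(r)$. If $n=K$, then $\Ru=1-\mu\le\RT$. So assume $K\ge n+1$. We claim that for $0<a<1$,
\begin{equation}\label{eq:chord}
(n+2)a^2\le4n(1-a)\quad\Longrightarrow\quad L_n(r)\le\frac{K-r}{r+a}.
\end{equation}
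Indeed, the conclusion says that
\[
\frac{K+a}{r+a}+\frac{(K+1)(r+a)}{n(n+1)}\ge\frac{(K+1)(2n+a)}{n(n+1)} .
\]
By the AM--GM inequality, this holds if $4n(n+1)(K+a)\ge(K+1)(2n+a)^2$. That condition is the same as $(K+1)\big(4n(1-a)-a^2\big)\ge4n(n+1)(1-a)$, which follows from the hypothesis and $K+1\ge n+2$.

If $n\le2$, apply \eqref{eq:chord} with $a=\frac23$. Lemma \ref{lem:closed}(a) gives $\RT\ge(K-r)/(r+\sqrt{1+r^2})$. We have $r+\sqrt{1+r^2}\le1.6(r+\frac23)$ at $r=0$ and $r=2$, and hence on $[0,2]$ by convexity. This gives \eqref{eq:distinct}.

If $n\ge3$, apply \eqref{eq:chord} with $a=\frac34$. Here $\kappa\le3N/(4K)$ and $M>2N/K$, so Theorem \ref{th:conv} applies and gives $\RT\ge\frac58(K-r)/(r+\frac34)$. This again gives \eqref{eq:distinct}, and \eqref{eq:peakN} follows from \eqref{eq:types}.

\section{Proof of Theorem \ref{th:conv}}\label{sec:conv}

The proof has two steps. Step 1 derives a recursion in the number of revealed caches, and Step 2 solves it. We may assume $M<N$. The hypothesis implies $N/M\le J$.

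\emph{Step 1.} We first symmetrize, as in \cite{Tian,YMA}. Take a sequence of schemes that approaches $\RT$. For each collection of files, caches and messages, divide its entropy by $F$ and average over all relabelings of users and files. These finitely many numbers lie in $[0,N]$, so they converge along a subsequence. Call the limit $h$.

The function $h$ obeys all Shannon inequalities and is invariant under relabeling. Under $h$, the files are independent with entropy $1$ and determine every other variable. Also $h(Z_k)\le M$, and $h(X_{\dd})\le\RT$ for $\dd\in\mathcal D$. Fano's inequality gives $h(W_{d_k}|X_{\dd},Z_k)=0$.

Fix $\dd\in\mathcal D$ with $d_j=j$ for all $j\in[J]$. For $y>N$, read $W_{[y]}$ as $W_{[N]}$. For $0\le k\le J$ and $y\ge0$, define
\[
D_k(y)=h(W_{[N]}\,|\,Z_{[k]},W_{[y]}),\qquad \rho_k=h(X_{\dd}\,|\,Z_{[k]},W_{[k]}).
\]
For $k\ge1$, define
\[
\sigma_k=D_k(k-1)-D_k(k)=h(W_k\,|\,Z_{[k]},W_{[k-1]}).
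\]
It is convenient to add the values $D_0(-1)=N+1$, $\sigma_0=1$ and $\rho_{-1}=\rho_0+1$.

By symmetry, and because conditioning reduces entropy, each $D_k$ is convex and nonincreasing, and $1=\sigma_0\ge\sigma_1\ge\cdots\ge0$. Moreover,
\[
D_k(y)-D_{k+1}(y)=h(Z_{k+1}\,|\,Z_{[k]},W_{[y]})\le M .
\]
Since user $k$ decodes $W_k$, we have $h(X_{\dd}|Z_{[k]},W_{[k-1]})=\sigma_k+\rho_k$. Therefore
\begin{equation}\label{eq:R1}
\rho_{k-1}\ge\rho_k+\sigma_k .
\end{equation}
This is the inequality behind \cite[Lemma 2]{YMA}; see also \cite{WLG,WSW}. We combine it with the following key lemma, proved in Appendix \ref{app:stagger}.

\begin{lemma}\label{lem:stagger}
Let $0\le k<J$, and let $g$ be a positive integer with $g(J-k)\ge N-k$. Then
\[
\sum_{y\ge k}\big(D_k(y)-D_{k+1}(y)\big)\ \ge\ \sum_{y\ge1}\big(D_k(k-1+y)-g\lceil y/g\rceil\rho_k\big)_+ .
\]
\end{lemma}

The proof uses staggered demands, a device taken from \cite[Lemma 5]{YMA}. What is new is that we apply it after $k$ caches have been revealed, keep its whole left side, and iterate over $k$.

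Define
\[
p_0=N+1,\qquad p_{k+1}=p_k-\sigma_k-M,\qquad I_k=\sum_{y\ge k-1}D_k(y).
\]
Call $k$ \emph{live} if $p_k>0$. Since $p_k\le N-kM$ for $k\ge1$, every live $k$ satisfies $k<N/M\le J$. By induction $D_k(k-1)\ge p_k$, and so convexity gives
\begin{equation}\label{eq:line}
D_k(k-1+y)\ge(p_k-y\sigma_k)_+\qquad(y\ge0).
\end{equation}
For live $k$ we have $\sigma_k>0$, because $D_k(N)=0$. Summing \eqref{eq:line} and comparing the sum with an integral by the trapezoid rule gives $I_k\ge p_k/2+p_k^2/(2\sigma_k)$. That is,
\begin{equation}\label{eq:R2}
0<e_k:=\frac{p_k^2}{2I_k-p_k}\le\sigma_k .
\end{equation}
Note that $I_0=(N+1)(N+2)/2$, so $e_0=1$.

Let $k^*$ be the largest integer with $k^*+1<N/M$, and put $g=\lceil(N-k^*)/(J-k^*)\rceil$. The ratio $(N-k)/(J-k)$ is nondecreasing in $k$, so Lemma \ref{lem:stagger} applies whenever $k+1$ is live. Together with \eqref{eq:line}, it gives
\begin{equation}\label{eq:R3}
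I_k-I_{k+1}\ge p_k+\sum_{y\ge1}\big(p_k-y\sigma_k-g\lceil y/g\rceil\rho_k\big)_+ .
\end{equation}

\emph{Step 2.} The following rough calculation motivates the next lemma but is not used in its proof. By \eqref{eq:R1} and \eqref{eq:R2}, $\rho_k$ drops by about $p_k^2/(2I_k)$ per step. By \eqref{eq:R3}, $I_k$ drops by about $p_k^2/(2\rho_k)$. So the product $I_k\rho_k$ drops by about $p_k^2$, which suggests $\frac12N^2\rho_0\gtrsim N^3/(3M)$. Replacing the resulting constant $\frac23$ by $\frac58$ allows one induction to cover systems of every size.

\begin{lemma}\label{lem:solve}
Put $c=\frac12$ if $g=1$, and $c=\frac{4g+1}{12}$ if $g\ge2$. If $M\ge\frac83c$, then
\[
\rho_0\ge\frac58\cdot\frac{N-M}{M+c}.
\]
\end{lemma}

The proof is in Appendix \ref{app:solve}. Since $\RT\ge\rho_0$, it remains to show that $c\le\kappa$.

If $J=N$, then $g=1$ and $c=\kappa$. If $J<N$, then $g\ge2$. In this case the hypothesis says $N/M\le(J+1)/2$, so $J-k^*>(J+1)/2$. By the definition of $g$,
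\[
N\ge k^*+(g-1)(J-k^*)+1=J+1+(g-2)(J-k^*)\ge(J+1)\Big(1+\frac{g-2}2\Big).
\]
Hence $\kappa\ge\frac34+\frac38(g-2)\ge\frac34+\frac13(g-2)=c$. This proves Theorem \ref{th:conv}.

\section{Conclusion}

We have shown that uncoded prefetching is within a factor of $1.84$ of the optimal peak rate and within $1.96$ of the optimal average rate. For the peak rate with $N\ge K$, the factor is $1.6$. If either phase is linear, the gain from coded prefetching is at most one file of memory, which settles the tradeoff of such schemes for large libraries. The main question left open is whether \eqref{eq:lin} holds for arbitrary codes.

\appendices

\section{Proof of Theorem \ref{th:lin}}\label{app:lin}

The last two inequalities in \eqref{eq:lin} are immediate, and the first is $\Ru\le\RM$. The final claim of the theorem follows from \eqref{eq:lin}, because the slope of $\RM$ in $M$ is at most $K(K+1)/(2N)$ in absolute value. So we must prove that $R^*_{\mathrm{sl,ave}}\ge L_n(r+K/N)$ for each $n\in[K]$.

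Fix $n$ and a semi-linear scheme. Measure entropies in units of one file, and let $\delta=\epsilon+1/F$ be the error term in Fano's inequality. Let $\dd$ be uniform on $[N]^K$.

\begin{lemma}\label{lem:array}
There are numbers $\Psi_{i,k}$ $(0\le i\le n,\ 0\le k\le K)$ and $\Delta_{i,k}$ $(i\in[n],\ k\in[K])$, depending on $\dd$, such that:
\begin{enumerate}
\item[(a)] $0\le\Psi_{i,k}\le\min\{iN,\ k(M+1)\}$;
\item[(b)] $\mathbb E\,\Delta_{i,k}\ge1+\mathbb E\,[\Psi_{i-1,k-1}-\Psi_{i,k}]/N$;
\item[(c)] $\sum_{i,k}\Delta_{i,k}\le\frac{n(n+1)}2R(\dd)+nK\delta$.
\end{enumerate}
\end{lemma}

Assume the lemma. The differences in (b) telescope along diagonals, and (a) gives
\[
\sum_{i=1}^n\sum_{k=1}^K(\Psi_{i,k}-\Psi_{i-1,k-1})=\sum_{k=1}^K\Psi_{n,k}+\sum_{i=1}^{n-1}\Psi_{i,K}\le\frac{K(K+1)}2(M+1)+\frac{n(n-1)}2N .
\]
By (b) and (c), it follows that
\[
\frac{n(n+1)}2\,\mathbb E\,R(\dd)+nK\delta\ \ge\ nK-\frac{n(n-1)}2-\frac{K(K+1)(M+1)}{2N}.
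\]
As $\delta\to0$, this becomes $\mathbb E\,R(\dd)\ge L_n(r+K/N)$, as required. We now prove the lemma separately for the two kinds of semi-linear schemes.

\subsection{Linear placement}

Identify each linear function of the library with a subspace of linear forms, and measure dimension in units of one file. The entropy of a subspace is then its dimension. We use intersections of subspaces as common information, following \cite{HRSV}; this tool was first applied to caching, to our knowledge, in \cite{CX}. The message $X=X_{\dd}$ may be an arbitrary function of the library.

Let $V_k=Z_k+W_{d_k}$. Let $U_{0,k}$ be the whole space, let $U_{i,0}=0$ for $i\ge1$, and define
\[
U_{i,k}=U_{i,k-1}+(U_{i-1,k-1}\cap V_k).
\]
By induction on $k$, we have $U_{i,k}\subseteq U_{i-1,k-1}\subseteq U_{i-1,k}$. The space $U_{i,k}$ depends only on $d_1,\dots,d_k$. Put
\[
\Psi_{i,k}=\sum_{j=1}^i\dim U_{j,k},\qquad \Delta_{i,k}=H(W_{d_k}\,|\,Z_k,U_{i,k-1}).
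\]

Fix $k$, and abbreviate $V=V_k$, $U_i=U_{i,k-1}$ and $U_i'=U_{i,k}$. We have $\dim U_j'-\dim U_j=\dim(V\cap U_{j-1})-\dim(V\cap U_j)$. Summing over $j\le i$ gives
\[
\Psi_{i,k}-\Psi_{i,k-1}=\dim V-\dim(V\cap U_i)\le M+1 .
\]
This proves (a). It also shows that $\Psi_{i,k}-\Psi_{i-1,k-1}=\dim(V+U_i)$.

Since $U_i$ does not depend on $d_k$, subadditivity of entropy gives
\[
\sum_{d_k=1}^N\Delta_{i,k}\ge H(W_{[N]}\,|\,Z_k,U_i)=N-\dim(Z_k+U_i).
\]
For every value of $d_k$, we have $\dim(Z_k+U_i)\le\dim(V+U_i)$. This proves (b).

For (c), put $\tau_i=I(X;V|U_i)$, so that $\tau_0=0$. Decodability gives
\[
\tau_i\ge I(X;W_{d_k}\,|\,Z_k,U_i)\ge\Delta_{i,k}-\delta .
\]
Since $V\cap U_i'=V\cap U_{i-1}$, we have $H(V|U_i')=H(V|U_{i-1})$. Since $U_i'\subseteq U_{i-1}$, we have $H(V|X,U_i')\ge H(V|X,U_{i-1})$. Hence $I(X;V|U_i')\le\tau_{i-1}$. As $U_i\subseteq U_i'\subseteq U_i+V$, the chain rule now gives
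\[
H(X|U_i)-H(X|U_i')=\tau_i-I(X;V|U_i')\ge\tau_i-\tau_{i-1}.
\]
Multiply by $n+1-i$ and sum over $i\in[n]$. The right side becomes $\sum_i\tau_i$. Then sum over $k$. The left side telescopes to at most $\sum_i(n+1-i)H(X)$, which proves (c).

\subsection{Linear delivery}

Now the caches may be arbitrary functions of the library. We give each user its own library, and correlate these libraries through a Reed--Solomon code. Linearity lets messages for a few libraries serve all of them, much as in the coding of sums by K\"orner and Marton \cite{KM}.

Run the scheme on $m$ independent copies of the library, and regard the copies together as one vector over the extension field $\mathbb F$ of degree $m$. Choose $m$ so that $\mathbb F$ contains distinct elements $a_1,\dots,a_K$. The map $X_{\dd}$ is then $\mathbb F$-linear. With entropies divided by $mF$, the bounds $M$, $R(\dd)$ and $\delta$ are unchanged.

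Let $S$ consist of uniform libraries $S_1,\dots,S_K$ and uniform nonzero scalars $\lambda_1,\dots,\lambda_K$. Let $P$ be a uniform polynomial of degree less than $i$ whose coefficients are libraries, with $P=0$ if $i=0$. All these variables are independent. Give user $j$ the uniformly distributed library
\[
B_j=S_j+\lambda_jP(a_j),
\]
and let $V_j=(Z_j(B_j),W_{d_j}(B_j))$. Put
\[
\Psi_{i,k}=H(V_{[k]}\,|\,S),\qquad \Delta_{i,k}=H\big(W_{d_k}(B_k)\,\big|\,Z_k(B_k),V_{[k-1]},S\big).
\]
Property (a) holds because $H(P)=iN$ and $H(V_j)\le M+1$.

For (b), write $P(x)=P(a_k)+(x-a_k)P'(x)$. The polynomial $P'$ is uniform of degree less than $i-1$ and is independent of $P(a_k)$. For $j<k$,
\[
B_j=\big(S_j+\lambda_jP(a_k)\big)+\lambda_j(a_j-a_k)P'(a_j).
\]
The new shifts and scalars are again independent and uniform. So, given $S$ and $B_k$, the first $k-1$ libraries form the same construction with $i-1$ in place of $i$. Therefore
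\[
H(B_k,V_{[k-1]}\,|\,S)=N+\Psi_{i-1,k-1}.
\]
By subadditivity,
\[
\sum_{d_k=1}^N\Delta_{i,k}\ge H\big(B_k\,\big|\,Z_k(B_k),V_{[k-1]},S\big)=N+\Psi_{i-1,k-1}-H\big(Z_k(B_k),V_{[k-1]}\,\big|\,S\big).
\]
The last entropy is at most $\Psi_{i,k}$ for every value of $d_k$. This proves (b).

For (c), let $Y$ be the list of values of $X_{\dd}$ on the $i$ coefficients of $P$, so that $H(Y)\le iR(\dd)$. By linearity, $Y$ and $S$ determine $X_{\dd}(B_k)$ for every $k$. Decodability then gives
\[
H(Y|V_{[k-1]},S)\ge H(Y|Z_k(B_k),V_{[k-1]},S)\ge\Delta_{i,k}+H(Y|V_{[k]},S)-\delta .
\]
Summing over $k$ gives $\sum_k\Delta_{i,k}\le iR(\dd)+K\delta$. Summing over $i$ proves (c).

\section{Proof of Lemma \ref{lem:closed}}\label{app:closed}

For $\nu\ge1$, let
\[
f_\nu(M)=\frac{N-M}{M+\sqrt{M^2+\nu^2}}.
\]
On $[0,N]$ this is a product of two nonnegative, decreasing, convex functions, so it is convex. Also $f_\nu\le f_1$.

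We first show that $f_1$ lies below each point $(M,R)$ indexed by $(s,\ell)$ in Lemma \ref{lem:known}(ii). For $s=1$ the point is $(N,0)$, which lies on $f_1$. For $s\ge2$, put $a=(\ell-1)/(s-1)$ and $u=\sqrt{1+M^2}-M$. Then $N-M=(s-1)(M+a)$ and $2Mu=1-u^2$. Since $a\le\ell/s$,
\[
f_1(M)=\frac{s-1}2(1-u^2+2au)\le\frac{s-1}2(1+a^2)\le R .
\]

For $\nu=N/J$ we have $f_\nu(0)=J$. So every tangent to $f_\nu$ is a valid bound in Lemma \ref{lem:known}(ii). This proves (a).

The tangent to $f_1$ at $M$ takes the following value at $0$:
\[
Nu+\frac{M(N-M)u}{\sqrt{1+M^2}}\le\frac N{\sqrt{1+M^2}} .
\]
This is at most $J$ if $M\ge N/J$. This proves (b).

For (c), if $J=1$ then $\Rd(1)=1-\mu$, so $\Gamma\le1$. If $J\ge2$ and $t\le2$, then $q\ge(1-t/2)^2$, and (a) gives
\[
\Gamma\le\Big(1-\frac t4\Big)\big(t+\sqrt{1+t^2}\big).
\]
The logarithmic derivative of the right side is $(1+t^2)^{-1/2}-(4-t)^{-1}$, which is positive on $[0,1.2]$. Its values at $t=1$ and $t=1.2$ are below $1.82$ and $1.94$.

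\section{Proof of Lemma \ref{lem:stagger}}\label{app:stagger}

Let $C=(Z_{[k]},W_{[k]})$. Fix $u\in\{0,\dots,g-1\}$, and put $y_j=k+u+(j-1)g$ for $j\ge1$. Let $m$ be the number of indices $j$ with $y_j<N$. By hypothesis, $m\le J-k$.

For each $i\ge1$, choose a permutation $\pi_i$ of the files that fixes $1,\dots,k$ and sends $k+j$ to $y_j+i$ whenever $y_j+i\le N$. Let $X^{(i)}$ be the message for the demand $\pi_i\circ\dd$. By symmetry, $h(X^{(i)}|C)=\rho_k$.

Put $Y_a=(X^{(1)},\dots,X^{(ag)})$ for $a\ge0$. From $Y_a$, user $k+j$ decodes every file with index in $(y_j,y_{j+a}]$. For $j\in[m]$, define
\[
E_{j,a}=h(Z_{k+j}\,|\,C,Y_a,W_{[y_{j+a}]}).
\]
Conditioning on $Y_a$ and then using decodability, we get for $a\ge1$
\[
E_{j,a-1}\ge h(Z_{k+j}\,|\,C,Y_a,W_{[y_{j+a-1}]})=h(W_{[y_{j+a}]}\,|\,C,Y_a,W_{[y_{j+a-1}]})+E_{j,a}.
\]
Sum over $a\ge1$ and $j\in[m]$. For fixed $a$, the file terms combine by the chain rule, because $y_{m+a}\ge N$. We obtain
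\[
\sum_{j=1}^mE_{j,0}\ge\sum_{a\ge1}h(W_{[N]}\,|\,C,Y_a,W_{[y_a]})\ge\sum_{a\ge1}\big(D_k(y_a)-ag\rho_k\big)_+ .
\]
By symmetry, $E_{j,0}=D_k(y_j)-D_{k+1}(y_j)$. Also $y_a=k-1+y$ with $y=u+1+(a-1)g$, and $\lceil y/g\rceil=a$. Summing over $u$ proves the lemma.

\section{Proof of Lemma \ref{lem:solve}}\label{app:solve}

Divide $p_k$, $\sigma_k$, $\rho_k$, $I_k$ and $e_k$ by $M$. Relations \eqref{eq:R1}, \eqref{eq:R2} and \eqref{eq:R3} keep their form. We now have $p_{k+1}=p_k-\sigma_k-1$ and $\sigma_k\le1/M\le3/(8c)$. Put $\varphi=\frac58$. We claim that for every live $k$,
\begin{equation}\label{eq:claim}
\rho_{k-1}\ge(1+z_k)e_k,\qquad\text{where}\quad z_k=\varphi\,\frac{p_k-1-e_k}{1+ce_k}.
\end{equation}
For $k=0$ we have $e_0=1/M$, $\rho_{-1}=\rho_0+1/M$ and $z_0=\varphi(N-M)/(M+c)$. So this case is the lemma.

Suppose that the claim fails, and let $k$ be the largest live index at which it does. Write $p,\sigma,e,z,I$ for the values at $k$. Write $p',e',I'$ for the values at $k+1$, and put $\rho=\rho_k$.

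\emph{The next index is live.} By \eqref{eq:R1} and \eqref{eq:R2}, we have $e\le\sigma\le\rho_{k-1}<(1+z)e$. So $z>0$, and $\sigma=e+\theta ze$ for some $\theta\in[0,1)$. Put
\[
\hat p=p-1-e,\qquad b=\frac{\varphi e}{1+ce}.
\]
Then $ze=b\hat p$. Since $ce\le\frac38$ and $c\ge\frac12$, we have $cb\le\frac{15}{88}$ and $b\le\frac{15}{44}$. Moreover,
\begin{equation}\label{eq:next}
p'=\hat p(1-b\theta)>0,\qquad \rho<(1-\theta)ze .
\end{equation}
Thus $k+1$ is live, and \eqref{eq:claim} holds at $k+1$. By \eqref{eq:R1} and \eqref{eq:R2} at $k+1$, the ratio $x=\rho/e'$ is at least $1$. We will derive incompatible upper and lower bounds on $x$.

\emph{Upper bound on $x$.} Since $\rho\le ze-(\sigma-e)$ and $g\lceil y/g\rceil\ge y$, the sum in \eqref{eq:R3} is at least
\[
\int_0^\infty\big(p-\lceil s\rceil e-g\lceil s/g\rceil ze\big)_+\,ds\ \ge\ vp-\frac e2\Big(v+\frac12\Big)^2-\frac{ze}2\Big(v+\frac g2\Big)^2
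\]
for every real $v$. For $v\ge0$, this follows by integrating over $[0,v]$ and using $\int_0^vg\lceil s/g\rceil\,ds\le(v+g/2)^2/2$, together with the same inequality for $g=1$. For $v<0$, the right side is negative.

With $\gamma=(g-1)/2$, the maximum of the right side over $v$ is
\[
\frac{(p-\gamma ze)^2}{2(1+z)e}-\frac{\gamma^2ze}2-\frac p2 .
\]
Insert this and $2I=p^2/e+p$ into \eqref{eq:R3}. After simplification,
\begin{equation}\label{eq:Iprime}
2I'\le\frac{z(p+\gamma e)^2}{(1+z)e}.
\end{equation}
Define
\[
\beta=(g-2c)b,\qquad w=\frac{\beta+b}2,\qquad \eta=\frac{(\frac38-w)^2}{1+z}.
\]
Then $z(p+\gamma e)/\hat p=z+\varphi+w$. Put
\[
\hat x=\frac{(z+\varphi+w)^2}{1+z}-b=z+\frac14+\beta+\eta .
\]
Since $x=\rho(2I'-p')/p'^2$, relations \eqref{eq:next} and \eqref{eq:Iprime} give
\[
x<\frac{(1-\theta)(\hat x+b^2\theta)}{(1-b\theta)^2}\le\max\{\hat x,1\}\,\frac{1-(1-b^2)\theta}{1-2b\theta}\le\max\{\hat x,1\}\Big(1-\frac\theta5\Big).
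\]
The last step uses $1-2b-b^2\ge\frac15$. As $x\ge1$, we conclude that
\begin{equation}\label{eq:xup}
\hat x>1\qquad\text{and}\qquad x<\hat x-\frac{\theta z}5 .
\end{equation}

If $g=1$, then $\beta=0$ and $w=cb$. If $g\ge2$, then $c\ge\frac34$, $\beta=(c-\frac14)b$ and $w=\frac12(c+\frac34)b$. In both cases $\beta$ and $w$ lie in $[0,\frac{15}{88}]$, and $w\ge\beta/2$. Hence
\[
\beta+\tfrac23\big(\tfrac38-w\big)^2\le\beta+\tfrac23\big(\tfrac38-\tfrac\beta2\big)^2<\tfrac14 ,
\]
because the middle expression is convex in $\beta$ and is below $0.23$ at both ends of the interval. For fixed $\beta$ and $w$, the quantity $\hat x$ increases with $z$. So $z\le\frac12$ would give $\hat x<1$. Therefore $z>\frac12$, and
\begin{equation}\label{eq:eta}
\eta\le\tfrac23\big(\tfrac38-w\big)^2,\qquad \beta+\eta<\tfrac14 .
\end{equation}

\emph{Lower bound on $x$.} Multiplying \eqref{eq:claim} at $k+1$ by $(1+ce')/e'$ gives $x+c\rho\ge\frac38+\varphi p'+(c-\varphi)e'$. Since $\varphi p'=z+cze-\varphi\theta ze$, this says
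\begin{equation}\label{eq:xlow}
x\ge\tfrac38+z+c(ze-\rho)-\varphi\theta ze+(c-\varphi)e' .
\end{equation}
Recall from \eqref{eq:next} that $ze-\rho>\theta ze$.

\emph{Case $g=1$.} Here $c-\varphi=-\frac18$ and $e\le\frac34$. Also $e'\le\sigma_{k+1}\le\sigma=e+\theta ze$. So \eqref{eq:xlow} gives
\[
x\ge\frac38+z-\frac e8-\frac{\theta ze}4\ge\frac38+z-\frac e8-\frac{\theta z}5 .
\]
Comparing with \eqref{eq:xup}, we get $\eta>(1-e)/8$. On the other hand, \eqref{eq:eta} gives
\[
\eta\le\frac23\Big(\frac38-\frac{5e}{16+8e}\Big)^2 .
\]
The right side is convex in $e$. It equals $\frac3{32}<\frac18$ at $e=0$, and $\frac{27}{968}<\frac1{32}$ at $e=\frac34$. So it is below $(1-e)/8$ on $[0,\frac34]$, a contradiction.

\emph{Case $g\ge2$.} Here $c>\varphi$. Since $e'=\rho/x$ and $1\le x<\hat x$, inequality \eqref{eq:xlow} gives
\[
x\ge\frac38+z+(c-\varphi)\Big(ze-\rho+\frac\rho x\Big)\ge\frac38+z+(c-\varphi)\frac{ze}{\hat x}.
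\]
By \eqref{eq:xup} and \eqref{eq:eta}, we have $z/\hat x=1-(\frac14+\beta+\eta)/\hat x\ge\frac12$. Also $e\ge\frac85b$. Using $x<\hat x$ once more, we get
\[
\beta+\eta>\frac18+\Big(\frac{4c}5-\frac12\Big)b .
\]
Since $c\ge\frac34$, we have $\beta-(\frac{4c}5-\frac12)b=(\frac c5+\frac14)b\le\frac8{15}w$. With \eqref{eq:eta}, this yields
\[
\frac8{15}w+\frac23\Big(\frac38-w\Big)^2>\frac18 .
\]
The left side is convex in $w$. It equals $\frac3{32}$ at $w=0$, and $\frac{115}{968}<\frac18$ at $w=\frac{15}{88}$. This is again a contradiction, and the lemma is proved.

\section{Proof of Theorem \ref{th:main} for Average Rate}\label{app:ave}

If $N\ge K$, all $K$ requests are distinct with probability at least $1-K(K-1)/(2N)$. So \eqref{eq:aveN} follows from \eqref{eq:types}, \eqref{eq:distinct} and $\Ru\ge\Rua$.

To prove \eqref{eq:ave}, it suffices by \eqref{eq:types} and Lemma \ref{lem:known}(i) to show that $\Gamma\le1.96$ for every type. We keep the notation of Section \ref{sec:peak}. Lemma \ref{lem:known}(ii) gives $\Gamma\le1/\mu$, and Lemma \ref{lem:closed}(c) covers $t\le1.2$. So assume $\mu<0.511$ and $t>1.2$.

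The function $-\ln(1-\mu)/\mu$ is convex. It tends to $1$ at $\mu=0$, and it is below $1+0.8\mu$ at $\mu=0.511$. Therefore
\begin{equation}\label{eq:logq}
-\ln q\le t(1+0.8\mu)\le1.41\,t .
\end{equation}

\emph{Case $J=N$.} Here $t=M$, and \eqref{eq:mid} and \eqref{eq:large} hold with $a=1.41$. The right side of \eqref{eq:mid} is below $1.91$ at $M=1$ and at $M=\frac43$, and hence between these points.

The right side of \eqref{eq:large} is at most $1.96$ if $M\ge\frac{20}9$. For $\frac43\le M<\frac{20}9$, we need
\[
\ln\frac{M+0.5}{0.5-0.225M}\ge1.41M .
\]
This holds at $M=\frac43$, where the two sides are $2.21\ldots$ and $1.88$. The derivative of the left side is
\[
\frac1{M+0.5}+\frac1{20/9-M}\ge\frac{72}{49}>1.41 ,
\]
so the inequality holds on the whole interval.

\emph{Case $J<N$.} Put $\tau=t+\mu=(J+1)\mu$, so that $1.2<\tau\le M$. By \eqref{eq:logq},
\[
-\ln q\le(\tau-\mu)(1+0.8\mu).
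\]
For fixed $\mu$, the right side is affine in $\tau$ with slope at most $1.41$. It is at most $1.2$ at $\tau=1.2$, and at most $2.81$ at $\tau=2.5$.

Suppose that $\tau\le2.5$. Then $-\ln q\le2.81-1.2(2.5-\tau)$. Since $\exp(-2.81)>0.06$, it follows that
\[
1-q\le0.94-0.072(2.5-\tau).
\]
By Lemma \ref{lem:closed}(b), $\Gamma\le(1-q)G(M)\le(1-q)G(\tau)$. So it suffices to show that
\[
0.94-0.072(2.5-\tau)\le\frac{1.96}{G(\tau)}=1.96\,\tau\big(\sqrt{1+\tau^2}-\tau\big).
\]
The right side is concave, so we need only check the endpoints. At $\tau=1.2$ the inequality reads $0.8464\le0.851\ldots$, and at $\tau=2.5$ it reads $0.94\le0.943\ldots$.

Suppose finally that $\tau\ge2.5$. Then $\kappa/M=3/(4\tau)\le\frac38$, so Theorem \ref{th:conv} gives
\[
\Gamma\le1.6\Big(1+\frac3{4\tau}\Big)(1-q).
\]
This is at most $1.96$ if $\tau\ge\frac{10}3$. For smaller $\tau$, it suffices to show that
\[
\ln\frac{\tau+0.75}{0.75-0.225\tau}\ge2.81+1.41(\tau-2.5).
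\]
At $\tau=2.5$ the left side is $2.85\ldots$. On $[2.5,\frac{10}3)$, its derivative is
\[
\frac1{\tau+0.75}+\frac1{10/3-\tau}\ge\frac{12}{49}+\frac65>1.41 .
\]
So the inequality holds on this interval, and \eqref{eq:ave} is proved.

\end{document}
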